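\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}

\title{A Market-clearing Argument for the Revelation Gap\\
(A Short Proof for Budgeted Agents)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The revelation gap measures what a designer who does not know the prior
loses by insisting on a truthtelling equilibrium.  \citet{FH-18} proved
that it lies in $[1.013,e]$ for welfare in single-item auctions with a
common public budget and i.i.d.\ values from a concave distribution.

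This paper gives a short proof of their theorem and narrows the interval
to $[8/7,\,e/(e-1)]\approx[1.143,1.582]$.  Both ends come from one lemma:
no report can win with probability greater than an agent's demand at the
price that clears the market in expectation.  Applied to the optimal
mechanism, the lemma shows that the clinching auction is an
$e/(e-1)$-approximation.  Applied to a uniform prior, it shows that no
prior-independent revelation mechanism is better than an
$8/7$-approximation.
\end{abstract}

\section{Introduction}

The {\em revelation principle} lets a designer who knows the prior move
all strategic reasoning from the agents into the mechanism.  A designer who
does not know the prior cannot always do so, because equilibrium strategies
depend on it.  Drawing on the end-to-end argument in system design
\citep{SRC-84}, \citet{FH-18} proposed to measure the resulting loss by the
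{\em revelation gap}.  This is the best prior-independent approximation
factor of a revelation mechanism, divided by that of an unrestricted
mechanism.

Their main theorem concerns welfare in a single-item auction where the
agents have the same public budget and i.i.d.\ values with a non-increasing
density.  The all-pay auction is optimal for every such prior
\citep{mas-00}, so the gap is determined by how well revelation mechanisms
can do.  Feng and Hartline place it between $1.013$ and $e$.  The recent
review of \citet{har-26} reports the same bounds, and we know of no other
proof.

The two bounds were obtained by separate methods.  For the lower bound, Feng
and Hartline solve for the optimal dominant strategy mechanism for two
agents with uniform values.  They introduce a new auction, certify it with a
dual solution built on five regions of a discretized linear program, and
pass to a continuous limit.  For the upper bound, they start from a
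characterization of the ex ante optimal mechanism, compare it to an
auxiliary auction of $k$ lotteries by a binomial tail estimate, and compare
that auction to the clinching auction.

\paragraph{Main Results.}
We prove that the gap lies in $[8/7,\,e/(e-1)]$ (Theorem~\ref{t:gap}).
View the item as a unit of winning probability, and let $z$ be the amount
that an interested agent demands at the price for which expected total
demand is one.  Lemma~\ref{l:cap} says that in an incentive compatible
mechanism no report wins with probability above $z$.  Each bound is a short
step from there.

For the upper bound, the lemma implies that the optimal welfare is at most
the mean value of an agent who buys at the clearing price.  On every value
profile, the clinching auction does at least as well as posting that price
and rationing the buyers equally.  Expected demand is one, so the posted
price sells at least $1-1/e$ of the item on average.

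For the lower bound, take two agents with budget $1$.  For values uniform on
$[0,4]$ the lemma gives $z=3/4$.  A prior-independent revelation mechanism
must obey this cap whenever the opponent is uniform on $[0,4]$, whatever the
true prior is.  Now let the opponent be uniform half of the time and
negligible otherwise.  Then no report wins with probability above $7/8$.  A
mechanism that knows this prior can let a very high value win almost surely,
since the expected second price is $\frac12\cdot2=1$ and so is affordable.
A rare, very high value then turns the difference in winning probability
into a difference in welfare.

The proofs use only the payment identity and the standard properties of the
clinching and all-pay auctions, stated below.  They do not identify the
optimal dominant strategy mechanism for uniform values.  That is a separate
result of Feng and Hartline, and the revelation gap does not need it.

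\paragraph{Extensions.}
The lower bound requires truthfulness only on regular priors, where the
original requires it on all i.i.d.\ priors.  For irregular priors with a
positive density, the upper bound holds with an extra factor of two, giving
$2e/(e-1)$ in place of the earlier $2e$.

\paragraph{Important Directions.}
The exact gap remains open, even for two agents, where our bounds are $8/7$
and $4/3$.  So does the exact approximation factor of the clinching auction.

\paragraph{Other Related Work.}
The upper bound keeps the plan of \citet{FH-18}, which is to compare the
clinching auction to the ex ante relaxation.  \citet{AFHH-13} showed that a
posted price solves this relaxation for regular budgeted agents; our
Lemmas~\ref{l:cap} and~\ref{l:opt} give a direct proof of the resulting
welfare bound.  The constant $e/(e-1)$ arises from the usual correlation gap
calculation for posted prices \citep{ADSY-10,yan-11}.  \citet{FHL-23}
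combine that calculation with market-clearing prices to design
prior-dependent mechanisms for non-linear agents.  The structure of the
clinching outcome that we use is known \citep{BCMX-10,DHH-13}, and we
rederive the part we need.

Lemma~\ref{l:cap} is related to the folklore argument, recorded by
\citet{DP-14}, that a budget limits how much more often a huge report can
win than a moderate one.  The new step in our lower bound is to apply such a
limit under one prior and measure welfare under another.  \citet{FHL-21}
establish a revelation gap for revenue in a different model.

\paragraph{Organization.}
Section~\ref{s:prelim} fixes the model, and Section~\ref{s:cap} proves the
lemma.  Sections~\ref{s:clinching} and~\ref{s:lower} derive the upper and
lower bounds, which Section~\ref{s:gap} combines.  For completeness,
Appendix~\ref{a:all-pay} verifies the known optimality of the all-pay
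auction.

\section{Preliminaries}
\label{s:prelim}

\paragraph{Model for auctions with budgets}
One item is sold to $n\ge2$ agents with a common public budget $B>0$.  An
agent with value $v$ who wins with probability $x$ and pays $p$ has utility
$vx-p$.  Payments always lie in $[0,B]$, so there are no subsidies and
budgets are never exceeded.  Values are i.i.d.\ from a distribution $F$ with
support $[0,h]$ and density $f$.  The distribution is {\em regular}
(``public-budget regular'' in \citealp{FH-18}) if $F$ is concave, i.e., $f$
is non-increasing.  The {\em welfare} $\M(F)$ of a mechanism $\M$ is the
expected value of the winner in equilibrium.  A mechanism is
{\em prior-independent} if its rules depend only on $n$ and $B$.

\paragraph{Basic auction theory}
A mechanism that asks for values is {\em truthful for $F$} if it is Bayesian
incentive compatible and interim individually rational under $F$.  That is,
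when the others report truthfully, an agent's true value is a best report
and gives her non-negative expected utility.  A {\em prior-independent
revelation mechanism} accepts reports in $[0,\infty)$, is truthful for every
regular $F$, and is evaluated at truthtelling.  This class contains the
mechanisms that are truthful for all i.i.d.\ priors, which are the ones
considered by \citet{FH-18}.  These in turn contain the dominant strategy
incentive compatible (DSIC), ex post individually rational (IR) mechanisms.

Relabeling the agents at random preserves truthfulness, welfare, and prior
independence, so we take truthful mechanisms to be symmetric.  Write $x(r)$
and $p(r)$ for the winning probability and expected payment of report $r$
against truthful opponents.  With only one item,
\begin{equation}\label{e:supply}
\E_{v\sim F}[x(v)]\le 1/n.
\end{equation}
An agent with value zero has utility zero.  Hence, by \citet{mye-81}, $x$ is
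non-decreasing on $[0,h]$ and satisfies the {\em payment identity}
\begin{equation}\label{e:identity}
v\,x(v)-p(v)=\int_0^v x(s)\,ds\qquad\text{for all }v\in[0,h].
\end{equation}

\paragraph{Optimal auctions with budgets}
Let $\OPT(F)$ be the optimal welfare of a mechanism that is truthful for
$F$.  By the revelation principle, no equilibrium of any mechanism does
better.  In the {\em all-pay auction}, each agent submits and pays a bid in
$[0,B]$, and a uniformly random highest bidder wins.

\begin{theorem}[\citealp{mas-00}]\label{t:all-pay}
For every regular $F$, the all-pay auction has a Bayes-Nash equilibrium with
welfare $\OPT(F)$.
\end{theorem}

This equilibrium is known to be unique \citep[see][]{CH-13,FH-18}, so it
does not matter how equilibria are selected.

\section{The Market-clearing Bound}
\label{s:cap}

Suppose that winning probability is sold at price $t$ per unit.  An agent
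whose value is at least $t$ then demands $\min\{1,B/t\}$ units.

\begin{definition}
The {\em clearing price} $t$ and {\em clearing demand} $z$ of $F$ are
defined by
\begin{equation}\label{e:clearing}
nqz=1,\qquad\text{where }q=1-F(t)\text{ and }z=\min\{1,B/t\}.
\end{equation}
\end{definition}

The clearing price exists because $nqz$ falls continuously from $n$ to $0$
as $t$ goes from $0$ to $h$.

\begin{lemma}\label{l:cap}
Let $F$ be regular with clearing demand $z$.  In any symmetric mechanism
that is truthful for $F$, every report $r$ has $x(r)\le z$.
\end{lemma}

\begin{proof}
Suppose that $X=x(r)>z$.  Then $z<1$, so $B=zt\le Xt$.  An agent with value
$v$ has utility at least zero, and also at least $Xv-B\ge X(v-t)$, since she
can report $r$.  By \eqref{e:identity},
\[
\int_0^v x(s)\,ds\;\ge\;X(v-t)^+\;=\;\int_0^v X\,\ind\{s\ge t\}\,ds
\qquad\text{for all }v\in[0,h].
\]
A non-increasing density is a mixture of indicators of intervals that start
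at zero, namely $f(s)=\int_0^\infty\ind\{f(s)>y\}\,dy$.  The inequality
therefore persists when both integrands are integrated against $f$.  This
gives $\E[x(v)]\ge Xq>zq=1/n$, contradicting \eqref{e:supply}.
\end{proof}

\section{Welfare Guarantee of the Clinching Auction}
\label{s:clinching}

The clinching auction is due to \citet{aus-04}.  Its version for budgets is
due to \citet{DLN-08} and, for a divisible good, \citet{BCMX-10}.  Ties have
probability zero, so we assume that values are distinct.

\begin{definition}[clinching auction]
One unit of winning probability is for sale.  A price rises continuously
from zero, and each agent is {\em active} until the price reaches her value.
An active agent's {\em demand} is her unspent budget divided by the price.
Whenever the unsold supply exceeds the total demand of the other active
agents, she buys the excess at the current price.
\end{definition}

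\begin{proposition}[\citealp{DLN-08,BCMX-10}]\label{p:clinching}
With public budgets, the clinching auction is DSIC and ex post IR, respects
the budgets, and sells the whole unit.
\end{proposition}

Let $t,q,z$ be as in \eqref{e:clearing}.  Call an agent a {\em buyer} if her
value is at least $t$, and let $\mu=\E[v\mid v\ge t]$ be the mean value of a
buyer.  We compare both the optimal mechanism and the clinching auction to
$\mu$.

\begin{lemma}\label{l:opt}
For regular $F$, $\OPT(F)\le\mu$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:cap} gives $v\,x(v)\le t\,x(v)+z\,(v-t)^+$.  By
\eqref{e:supply} and \eqref{e:clearing},
\[
n\,\E[v\,x(v)]\;\le\;t+nzq\,(\mu-t)\;=\;\mu.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:posted}
On a value profile with $N\ge1$ buyers, the welfare of the clinching auction
is at least $\min\{1,Nz\}$ times the average value of the buyers.
\end{lemma}

\begin{proof}
Budgets are equal, so all active agents have the same demand $d$ and make
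the same purchases.  In particular, an agent with a higher value ends with a
weakly larger allocation.  By Chebyshev's sum inequality, it is enough to
show that the buyers receive at least $\min\{1,Nz\}$ in total.  If nobody
else receives anything, they receive the whole unit.

Otherwise, consider the first purchase of the auction.  It occurs while some
non-buyer is still active.  Let $m\ge2$ be the number of active agents then,
and let $S$ denote the unsold supply.  Each active agent buys $S-(m-1)d$,
and these purchases bring about the equality $S=(m-1)d$.  A rising price
lowers $d$ and triggers further purchases, which maintain the equality until
the next agent leaves.  She is a non-buyer, so she leaves at a price below
$t$.  At that moment each of the $m-1$ others buys $S-(m-2)d=d$, her entire
demand.  Thus every buyer spends $B$ at prices below $t$ and receives at
least $B/t\ge z$.
\end{proof}

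\begin{theorem}\label{t:upper}
For regular $F$, the welfare of the clinching auction is at least
\[
\bigl(1-(1-1/n)^n\bigr)\OPT(F)\;\ge\;(1-1/e)\OPT(F).
\]
\end{theorem}

\begin{proof}
Conditioned on the set of buyers, each buyer has mean value $\mu$.  Their
number $N$ is binomial with parameters $n$ and $q$.  By
Lemma~\ref{l:posted} and Bernoulli's inequality, the welfare is at least
\[
\mu\,\E[\min\{1,Nz\}]\;\ge\;\mu\,\E[1-(1-z)^N]\;=\;\mu\,\bigl(1-(1-qz)^n\bigr).
\]
Finally, $qz=1/n$, and $\mu\ge\OPT(F)$ by Lemma~\ref{l:opt}.
\end{proof}

\paragraph{Irregular distributions.}
This remark is not needed for the main theorem.  Regularity entered only
through Lemma~\ref{l:cap}.  For any positive density on $[0,h]$, an argument
of \citet{FH-18} gives $x(h)\le2z$.  Indeed, monotonicity and
\eqref{e:supply} give $x(t)\le z$, and incentive compatibility gives
$x(h)-x(t)\le B/t$, which equals $z$ unless $z=1$.  The proof of
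Lemma~\ref{l:opt} then yields $\OPT(F)\le2\mu$, so the clinching auction is
a $2e/(e-1)$-approximation.

\section{Lower Bound for Revelation Mechanisms}
\label{s:lower}

\begin{theorem}\label{t:lower}
For two agents with budget $B=1$, every prior-independent revelation
mechanism $\M$ has $\sup_{F\text{ regular}}\OPT(F)/\M(F)\ge8/7$.
\end{theorem}

\begin{proof}
Fix $\eps\in(0,1/6)$ and $H>8$.  Let $F$ draw a value that is
\[
\begin{array}{lll}
\text{{\em low}:}&\text{uniform on }[0,\eps]&\text{with probability }\frac12+2\eps,\\[2pt]
\text{{\em middle}:}&\text{uniform on }[0,4]&\text{with probability }\frac12-3\eps,\\[2pt]
\text{{\em high}:}&\text{uniform on }[0,H]&\text{with probability }\eps.
\end{array}
\]
Each component has a non-increasing density, so $F$ is regular.

We first bound $\M(F)$.  The uniform distribution on $[0,4]$ is itself
regular, so $\M$ is truthful for it.  Its clearing price is $t=4/3$, with
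$q=2/3$ and $z=3/4$.  By Lemma~\ref{l:cap}, no report wins against a middle
opponent with probability above $3/4$.\footnote{This includes reports above
  $4$, which a prior-independent mechanism must accept.  Out-of-support
  reports are not essential: apply the lemma to the mixture with weight
  $\delta$ on the high component and $1-\delta$ on the middle one, and let
  $\delta\to0$.}
The rules of $\M$ do not change with the prior.  Under $F$, therefore, no
report wins with probability above
$1-\frac14(\frac12-3\eps)=\frac78+\frac34\eps$.  Low and middle winners
contribute at most $4$ to the welfare.  Each of the two agents is high with
probability $\eps$, and then has mean value $H/2$.  Hence
\[
\M(F)\;\le\;4+\eps H\left(\tfrac78+\tfrac34\eps\right).
\]

We next bound $\OPT(F)$.  Run the second-price auction on the capped values
$\min\{v,4\}$, with ties broken at random.  In place of the realized price,
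charge each agent the expected payment of her report under $F$.  This
mechanism is truthful for $F$, because bidding $\min\{v,4\}$ is a dominant
strategy in the second-price auction with bids limited to $[0,4]$.  It
respects the budget, because every charge is at most
\[
\E_{w\sim F}[\min\{w,4\}]\;\le\;\eps+2\left(\tfrac12-3\eps\right)+4\eps\;<\;1.
\]
A high agent with value above $4$ wins whenever her opponent is not high,
and high values below $4$ account for at most $4$ of the mean $H/2$.  Hence
\[
\OPT(F)\;\ge\;2\eps(1-\eps)(H/2-4).
\]

As $H\to\infty$, the second bound divided by the first tends to
$(1-\eps)/(\frac78+\frac34\eps)$.  Letting $\eps\to0$ gives $8/7$.
\end{proof}

\section{Revelation Gap}
\label{s:gap}

\begin{definition}[\citealp{FH-18}]
The {\em approximation factor} of a prior-independent mechanism $\M$ is the
supremum of $\OPT(F)/\M(F)$ over all $n$, $B$, and regular $F$.  Let
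$\beta_{\rm rev}$ and $\beta_{\rm all}$ be the infima of this factor over
prior-independent revelation mechanisms and over all prior-independent
mechanisms, respectively.  The {\em revelation gap} is
$\beta_{\rm rev}/\beta_{\rm all}$.
\end{definition}

\begin{theorem}\label{t:gap}
For single-item welfare maximization with a common public budget and regular
i.i.d.\ values, the revelation gap lies in
$[8/7,\,e/(e-1)]\subset[1.013,\,e]$.  The same holds if revelation
mechanisms must be truthful for all i.i.d.\ priors, or must be DSIC and ex
post IR.
\end{theorem}

\begin{proof}
The all-pay auction is prior-independent, so $\beta_{\rm all}=1$ by
Theorem~\ref{t:all-pay}.  Theorem~\ref{t:lower} gives
$\beta_{\rm rev}\ge8/7$ for the largest of the three classes of revelation
mechanisms.  The clinching auction belongs to the smallest by
Proposition~\ref{p:clinching}, so Theorem~\ref{t:upper} gives
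$\beta_{\rm rev}\le e/(e-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Agrawal et~al., 2010]{ADSY-10}
Agrawal, S., Ding, Y., Saberi, A., and Ye, Y. (2010).
Correlation robust stochastic optimization.  In {\em SODA}.

\bibitem[Alaei et~al., 2013]{AFHH-13}
Alaei, S., Fu, H., Haghpanah, N., and Hartline, J. (2013).
The simple economics of approximately optimal auctions.  In {\em FOCS}.

\bibitem[Ausubel, 2004]{aus-04}
Ausubel, L. (2004).
An efficient ascending-bid auction for multiple objects.
{\em American Economic Review}, 94(5).

\bibitem[Bhattacharya et~al., 2010]{BCMX-10}
Bhattacharya, S., Conitzer, V., Munagala, K., and Xia, L. (2010).
Incentive compatible budget elicitation in multi-unit auctions.
In {\em SODA}.  arXiv:0904.3501.

\bibitem[Chawla and Hartline, 2013]{CH-13}
Chawla, S. and Hartline, J. (2013).
Auctions with unique equilibria.  In {\em EC}.

\bibitem[Devanur et~al., 2013]{DHH-13}
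Devanur, N., Ha, B., and Hartline, J. (2013).
Prior-free auctions for budgeted agents.  In {\em EC}.  arXiv:1212.5766.

\bibitem[Dobzinski et~al., 2008]{DLN-08}
Dobzinski, S., Lavi, R., and Nisan, N. (2008).
Multi-unit auctions with budget limits.  In {\em FOCS}.

\bibitem[Dobzinski and Paes~Leme, 2014]{DP-14}
Dobzinski, S. and Paes~Leme, R. (2014).
Efficiency guarantees in auctions with budgets.  In {\em ICALP}.
arXiv:1304.7048.

\bibitem[Feng and Hartline, 2018]{FH-18}
Feng, Y. and Hartline, J. (2018).
An end-to-end argument in mechanism design (prior-independent auctions for
budgeted agents).  In {\em FOCS}.  arXiv:1804.01977.

\bibitem[Feng et~al., 2021]{FHL-21}
Feng, Y., Hartline, J., and Li, Y. (2021).
Revelation gap for pricing from samples.  In {\em STOC}.  arXiv:2102.13496.

\bibitem[Feng et~al., 2023]{FHL-23}
Feng, Y., Hartline, J., and Li, Y. (2023).
Simple mechanisms for non-linear agents.  In {\em SODA}.  Revised as
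``Selling to non-linear agents: A demand-based auction,'' arXiv:2003.00545.

\bibitem[Hartline, 2026]{har-26}
Hartline, J. (2026).
Robustness in mechanism design.  arXiv:2610.01805.

\bibitem[Maskin, 2000]{mas-00}
Maskin, E. (2000).
Auctions, development, and privatization: Efficient auctions with
liquidity-constrained buyers.  {\em European Economic Review}, 44:667--681.

\bibitem[Myerson, 1981]{mye-81}
Myerson, R. (1981).
Optimal auction design.  {\em Mathematics of Operations Research},
6(1):58--73.

\bibitem[Saltzer et~al., 1984]{SRC-84}
Saltzer, J., Reed, D., and Clark, D. (1984).
End-to-end arguments in system design.
{\em ACM Transactions on Computer Systems}, 2(4).

\bibitem[Yan, 2011]{yan-11}
Yan, Q. (2011).
Mechanism design via correlation gap.  In {\em SODA}.

\end{thebibliography}

\appendix

\section{Optimality of the All-pay Auction}
\label{a:all-pay}

\citet{FH-18} quote Theorem~\ref{t:all-pay} from the literature, and a
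reader who does the same can skip this appendix.

\begin{proof}[Proof of Theorem~\ref{t:all-pay}]
Let $G=F^{n-1}$.  For $\tau\in[0,h]$ set $a(\tau)=\E[G(v)\mid v\ge\tau]$,
with $a(h)=1$, and set $P(\tau)=\int_0^\tau(a(\tau)-G(v))\,dv$.  The
function $P$ is continuous and $P(0)=0$.  If $P(h)\le B$, take $\tau=h$.
Otherwise take $\tau<h$ with $P(\tau)=B$.  Let $x^\star$ equal $G$ on
$[0,\tau)$ and the constant $a=a(\tau)$ on $[\tau,h]$.

Let each agent bid the payment that \eqref{e:identity} assigns to $x^\star$.
Bids strictly increase on $[0,\tau)$ and equal $P(\tau)\le B$ on $[\tau,h]$,
so they induce $x^\star$.  Since $x^\star$ is monotone, no value gains by
imitating another.  An unused bid wins with probability $G(\tau)$, as bids
of values $v\uparrow\tau$ do in the limit, and it costs at least as much.
So this is an equilibrium.

Let $x$ be the allocation rule of any truthful mechanism.  Its welfare is
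$n\int_0^h\int_s^h x\,dF\,ds$, so it suffices to prove
\begin{equation}\label{e:tails}
\int_s^h x\,dF\;\le\;\int_s^h x^\star\,dF
\end{equation}
for all $s$.  For $s\le\tau$, the right side is $(1-F(s)^n)/n$.  The
inequality then holds because the winner can have value above $s$ only if
some agent does.  For $s>\tau$, it is enough to show that $x(h)\le a$ when
$\tau<h$.

Put $g(v)=1/f(\min\{v,\tau\})$.  This function is non-negative,
non-decreasing, and constant on $[\tau,h]$, so \eqref{e:tails} for
$s\le\tau$ gives $\int xg\,dF\le\int x^\star g\,dF$.  Also $gf\le1$, with
equality on $[0,\tau]$.  Therefore
\begin{align*}
B\;\ge\;p(h)\;=\;\int_0^h(x(h)-x)\,dv
&\;\ge\;\int(x(h)-x)\,g\,dF\\
&\;\ge\;\int(x(h)-x^\star)\,g\,dF\;=\;(x(h)-a)\int g\,dF+P(\tau).
\end{align*}
Since $P(\tau)=B$, it follows that $x(h)\le a$.
\end{proof}

\end{document}
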